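# A short proof of the $p$-adic regulator formula for Rankin–Eisenstein classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kings, Loeffler and Zerbes expressed the syntomic regulator of a Rankin–Eisenstein class as a value of Hida's $p$-adic Rankin–Selberg $L$-function. We give a short proof in all weights. The Eisenstein class is an extension of isocrystals on the modular curve, containing a tautological primitive $e$ of an Eisenstein series. The regulator is Hida's linear functional evaluated on $e\cdot\omega_g$. Since $e$ satisfies a Hecke relation at $p$, the formula follows from Rankin's identity for an unramified Euler factor.

## 1. Introduction

Let $f,g$ be normalised cuspidal newforms of weights $k+2,k'+2\ge2$, characters $\varepsilon_f,\varepsilon_g$, and levels $N_f,N_g$ dividing $N\ge5$. Let $p\nmid N$ be a prime at which $f$ is ordinary. Write $\alpha,\beta$ for the roots of the Hecke polynomial of $f$ at $p$, with $\alpha$ the unit root, and $\alpha_g,\beta_g$ for those of $g$. Fix $0\le j\le\min(k,k')$ and put

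$$n=k+k'-2j,\qquad \mathcal E(f)=1-\frac{\beta}{p\alpha},\qquad \mathcal E^*(f)=1-\frac\beta\alpha,$$

$$\mathcal E(f,g,1+j)=\Big(1-\frac{p^j}{\alpha\alpha_g}\Big)\Big(1-\frac{p^j}{\alpha\beta_g}\Big)\Big(1-\frac{\beta\alpha_g}{p^{j+1}}\Big)\Big(1-\frac{\beta\beta_g}{p^{j+1}}\Big).$$

The regulator, whose definition is recalled in §2, is

$$R=\big\langle \mathrm{AJ}_{\mathrm{syn},f,g}\big(\mathrm{Eis}^{[k,k',j]}_{\mathrm{syn},1,N}\big),\ \eta\otimes\omega_g\big\rangle .$$

**Theorem.** *We have*

$$\mathcal E(f,g,1+j)\,R=(-1)^{k'-j+1}\,k'!\binom kj\,\mathcal E(f)\,\mathcal E^*(f)\,L_p(f,g,1+j).$$

The classes $\eta_f^\alpha$ and $\omega_g'$ of [KLZ] are $\eta$ and $\omega_g$ multiplied by the Gauss sums $G(\varepsilon_f^{-1})$ and $G(\varepsilon_g^{-1})$. So this is the main theorem of that paper, [KLZ, Theorem 6.5.9]. In the form above it does not need their hypothesis $\mathcal E(f,g,1+j)\ne0$.

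### Previous proofs

Bertolini, Darmon and Rotger [BDR] proved the weight two case, using work of Besser [Be1, Be3]. Kings, Loeffler and Zerbes proved the general case by extending Besser's finite-polynomial cohomology to nontrivial coefficients. That formalism is developed further in [HW] and [ABSV].

Huang, Kazi and Marannino [HKM], following Sangiovanni Vincentelli and Skinner, recently simplified the analogous computation for diagonal classes. They realise the class as an extension in the cohomology of a mapping fibre. They compute it from an overconvergent primitive of a 2-form on the square of the ordinary locus. They remark that their techniques also apply to Beilinson–Flach classes.

### What is new

We form the extension in the *coefficients* on a single modular curve, using the Eisenstein class itself, and observe that its tautological section satisfies a Hecke relation. This removes the following parts of the proof in [KLZ]:

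- finite-polynomial cohomology, with its compactly supported version, products and traces (§§2.5, 6.3);
- the Bannai–Kings formula for the syntomic Eisenstein class (§4.5), since the de Rham class suffices;
- the lifting of $\eta$ to compact supports on the ordinary locus, which uses quaternionic automorphic forms (§6.4);
- the overconvergent primitive of the depletion of $g$, nearly overconvergent forms, and the overconvergent projector (§§6.4–6.5);
- the three separate computations that produce the Euler factors, which become one identity.

Compared with [HKM], there is no relative cohomology, no primitive to construct, and no analysis on the surface. All calculations take place on $q$-expansions of Katz's $p$-adic modular forms.

Several ideas are borrowed. Syntomic classes are interpreted as extensions in [Ba], and primitives as sections of extensions in [Be2]. Moving one tensor factor to the other side of an Ext group is also the starting point of [HKM]. The differential equation in Lemma 1 is a depleted form of the one in [BK]. Manipulations with $U$ and $V$ related to Lemma 4 appear in [DR].

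## 2. Definitions and standard facts

Fix embeddings of $\overline{\mathbf Q}$ in $\mathbf C$ and $\overline{\mathbf Q}_p$. We extend scalars to a large finite extension of $\mathbf Q_p$, and extend all operators, including Frobenius, linearly.

### 2.1. Cohomology

Let $Y=Y_1(N)_{\mathbf Z_p}$, with diagonal $\Delta:Y\to Y^2$. Coefficients are filtered overconvergent $F$-isocrystals with logarithmic poles at the cusps [BK, Appendix A]. Let $\mathcal H$ be the dual of the relative $H^1$ of the universal elliptic curve. Put $\mathcal T_m=\mathrm{TSym}^m\mathcal H$ and $\mathcal S_m=\mathrm{Sym}^m\mathcal H^\vee=\mathcal T_m^\vee$, and set

$$\mathcal V=\mathcal T_n(1),\qquad \mathcal A=\mathcal T_k(1),\qquad \mathcal B=\mathcal S_{k'}(j),\qquad \mathcal B^*=\mathcal B^\vee(1).$$

Note that $\mathrm{Fil}^0\mathcal V=\mathrm{Fil}^0\mathcal A=0$. We use the following general facts.

**(F1)** For coefficients built from $\mathcal H$ by tensor operations, de Rham and rigid cohomology agree; we write $H^i$ for both. Frobenius $\varphi$ is bijective, the Hodge spectral sequence degenerates, and the Künneth formula and Poincaré duality hold. We write $\langle x,y\rangle=\mathrm{tr}(x\cup y)$. The comparison and Künneth isomorphisms pass to extensions by the five lemma.

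**(F2)** The filtered $\varphi$-module $H^1_c(Y,\mathcal S_m)$ is weakly admissible. On the two-dimensional piece attached to a newform, the characteristic polynomial of $\varphi$ is the Hecke polynomial [Sc, Fa]. By Deligne, its roots have complex absolute value $p^{(m+1)/2}$.

**(F3)** Syntomic cohomology is computed by pairs $(x,y)\in\mathrm{Fil}^0C^i_{\rm dR}\oplus C^{i-1}_{\rm rig}$ of de Rham and rigid cochains, with

$$d(x,y)=(dx,\ (1-\varphi)x-dy).$$

This complex is exact in the coefficients, and has a natural cup product satisfying the Leibniz rule.

**(F4)** For coefficients built from $\mathcal H$, there is a syntomic Gysin map $\Delta_*$. It is natural in the coefficients, is compatible with the de Rham Gysin map, and satisfies $\Delta_*(\Delta^*x\cup y)=x\cup\Delta_*y$. See [DM], applied to powers of the universal elliptic curve.

Since $Y$ is affine, (F1) gives an identification

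$$H^2(Y^2,\mathcal F\boxtimes\mathcal B^*)=\mathrm{Hom}\big(H^1_c(Y,\mathcal B),H^1(Y,\mathcal F)\big),\qquad x\boxtimes y\mapsto\big(z\mapsto\langle y,z\rangle x\big).\tag{1}$$

Frobenius acts on the right by $s\mapsto\varphi s\varphi^{-1}$, and elements of $\mathrm{Fil}^0$ respect filtrations. The Poincaré pairing of $s$ with $x\otimes z$ is $\langle x,s(z)\rangle$. In particular, the de Rham class $\Delta_*(\mathrm{id}_{\mathcal B})$ is the natural map $H^1_c(Y,\mathcal B)\to H^1(Y,\mathcal B)$.

### 2.2. The ordinary locus

We recall Katz's theory [Ka]. Let $Z$ be the affinoid of points of $Y$ with good ordinary reduction. Dividing by the canonical subgroup gives a lift of Frobenius $\phi:Z\to Z$, finite étale of degree $p$.

For any $F$-isocrystal $\mathcal F$, this lift gives an operator $\varphi$ on $\Gamma(Z,\mathcal F\otimes\Omega^\bullet)$. Using $\phi^*\mathcal F\cong\mathcal F$, it also gives $\psi=p^{-1}\mathrm{Tr}_\phi$. Both commute with $\nabla$ and with morphisms, and

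$$\psi\varphi=1,\qquad \psi(\varphi x\otimes y)=x\otimes\psi y,\qquad \psi(x\otimes\varphi y)=\psi x\otimes y.\tag{2}$$

Put $x^{[p]}=(1-\varphi\psi)x$ and

$$\mathbf H(\mathcal F)=\Gamma(Z,\mathcal F\otimes\Omega^1)/\nabla\Gamma(Z,\mathcal F).$$

The restriction map $H^1(Y,\mathcal F)\to\mathbf H(\mathcal F)$ commutes with $\varphi$, so it carries $\varphi^{-1}$ to $\psi$.

Functions on the Igusa tower over $Z$ are determined by their $q$-expansions at $(\mathrm{Tate}(q),\zeta_N)$, where $\zeta_N=e^{2\pi i/N}$. These expansions may contain negative powers of $q$. On functions,

$$\varphi=\langle p\rangle V,\qquad \psi=\langle p\rangle^{-1}U,$$

where $V(\sum a_mq^m)=\sum a_mq^{pm}$ and $U(\sum a_mq^m)=\sum a_{pm}q^m$. So $h^{[p]}$ is the usual $p$-depletion.

On the tower we have the differential $\xi=dq/q$, the dual derivation $\theta$, and the canonical frame $\omega,u$ of $\mathcal H^\vee$. They satisfy

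$$\nabla\omega=u\xi,\quad \nabla u=0,\quad \varphi\omega=p\omega,\quad \varphi u=u,\quad\varphi\xi=p\xi.$$

Put $a=\omega^\vee$ and $b=-u^\vee$, and write $x^{[r]}=x^r/r!$ in $\mathrm{TSym}^\bullet\mathcal H$. The frame $v_r=a^{[r]}b^{[m-r]}$, $0\le r\le m$, of $\mathcal T_m(1)$ satisfies

$$\nabla v_r=(r+1)v_{r+1}\xi,\qquad \varphi v_r=p^{-r-1}v_r,\tag{3}$$

where $v_{m+1}=0$. The map $h\mapsto hv_0\xi$ identifies the classical forms $M_{m+2}(\Gamma_1(N))$ with $\mathrm{Fil}^0H^1(Y,\mathcal T_m(1))$.

### 2.3. The Rankin–Eisenstein class

Let $\mathrm{Eis}\in H^1_{\rm syn}(Y,\mathcal V)$ be the syntomic realisation of Beilinson's Eisenstein class. We use only its de Rham image, which is known from its residues at the cusps ([BL]; [BK, §§1, 3]). In the normalisation of [KLZ], this image is $-N^nFv_0\xi$, where

$$F=\zeta(-1-n)+\sum_{d,d'\ge1}d^{n+1}\big(\zeta_N^{d'}+(-1)^n\zeta_N^{-d'}\big)q^{dd'}.$$

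The operator $\langle p\rangle$ replaces $\zeta_N$ by $\zeta_N^p$. Removing the constant term and the terms with $p\mid d'$, and then those with $p\mid d$, gives

$$(1-p^{n+1}V)(1-\langle p\rangle V)F=F^{[p]}.\tag{4}$$

The Clebsch–Gordan map $CG:\mathcal V\to\mathcal A\otimes\mathcal B^\vee$ is defined by

$$CG(x^{[n]})=\frac1{j!}\,\big(x^{[k-j]}\otimes x^{[k'-j]}\big)\,(b\otimes a-a\otimes b)^j.\tag{5}$$

Here $b\otimes a-a\otimes b$ is the polarisation tensor, which is defined on all of $Y$. We also regard $CG$ as a product $\mathcal V\otimes\mathcal B\to\mathcal A$, written $x\cdot y$. By definition,

$$\mathrm{Eis}^{[k,k',j]}_{\mathrm{syn},1,N}=\Delta_*CG(\mathrm{Eis})\in H^3_{\rm syn}(Y^2,\mathcal A\boxtimes\mathcal B^*).$$

### 2.4. The regulator

Let $\omega_g=g\,\omega^{k'}\xi$, and let $D\subset H^1_c(Y,\mathcal B)$ be the two-dimensional piece attached to $g$. It contains the class of $\omega_g$, which lies in $\mathrm{Fil}^1$ because $j\le k'$. Put

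$$\gamma_1=p^j/\alpha_g,\qquad\gamma_2=p^j/\beta_g,\qquad Q(X)=(X-\gamma_1)(X-\gamma_2).$$

By (F2), $Q(\varphi^{-1})D=0$. Comparing complex absolute values gives $Q(\alpha)\neq0$.

Let $f^*$ be the conjugate form of $f$. Let $\eta\in H^1_c(Y,\mathcal S_k)$ be the vector with $\varphi\eta=\alpha\eta$ in the piece attached to $f$, pulled back from level $N_f$ and normalised by

$$\langle\eta,hv_0\xi\rangle=(f^*,h)_N/(f,f)_{N_f}\qquad\text{for }h\in M_{k+2}(\Gamma_1(N)).\tag{6}$$

Here $(\ ,\ )_M$ is the Petersson integral at level $\Gamma_1(M)$, linear in the second variable.

Since $Y^2$ is affine, $w\mapsto(0,w)$ identifies $H^2/(1-\varphi)\mathrm{Fil}^0H^2$ with $H^3_{\rm syn}$. The map $\mathrm{AJ}_{\mathrm{syn},f,g}$ projects $w$ to the $(f,g)$-part and applies $(1-\varphi)^{-1}$. So if $w$ represents the Rankin–Eisenstein class, then in terms of (1),

$$R=\langle\eta,w(z)\rangle,\qquad\text{where } z=(1-\alpha^{-1}\varphi^{-1})^{-1}\omega_g\in D.\tag{7}$$

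*Signs.* Our normalisations are those with which [KLZ] compute in §4.5, Proposition 5.1.2 and §6.5. They call $(a,b)$ the dual basis, but their formula (3) for the connection requires $b=-u^\vee$. Taking $b=u^\vee$ in the normalisations above would multiply $\mathrm{Eis}$, $CG$ and $\eta$ by $(-1)^n$, $(-1)^j$ and $(-1)^k$ respectively.

### 2.5. Hida's $L$-function

Let $h$ be a $p$-adic modular form of weight $k+2$ on $Z$. Modulo any power of $p$, it has poles of finite order at the cusps, and $U$ divides these orders by $p$. So Hida's projector $e_{\rm ord}=\lim U^{m!}$ applies to $h$ and gives, as usual, a classical form on $\Gamma_1(N)\cap\Gamma_0(p)$.

Let $f^*_\alpha$ be the ordinary stabilisation of $f^*$, which has $U$-eigenvalue $\varepsilon_f(p)^{-1}\alpha$. Let $\lambda(h)$ be the coefficient of $f^*_\alpha$ in the trace of $e_{\rm ord}h$ to tame level $N_f$. Hida's function is constructed by the formula

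$$L_p(f,g,s)=N^{k+k'+2-2s}\,\lambda\Big(g\sum_{p\nmid dd'}d^{k+1-s}d'^{\,s-k'-2}\big(\zeta_N^{d'}+(-1)^n\zeta_N^{-d'}\big)q^{dd'}\Big).$$

See [Hi], and [LLZ, §5] or [Lo, §2.2] for this form of it. One usually takes $N$ with the same prime factors as $N_fN_g$. For other $N$, we understand $L_p$ to be this level $N$ function.

By (2) we may replace $g$ by $g^{[p]}$ in this formula. Setting $\ell=\mathcal E^*(f)\lambda$, we get

$$\mathcal E^*(f)L_p(f,g,1+j)=N^n\,\ell\big(g^{[p]}\,\theta^{j-k'-1}F^{[p]}\big).\tag{8}$$

The functional $\ell$ satisfies

$$\ell\circ\psi=\alpha\ell,\qquad \ell\circ\langle d\rangle=\varepsilon_f(d)^{-1}\ell,\qquad \ell\circ\theta=0.\tag{9}$$

The last equality holds because $U^m\theta=p^m\theta U^m$. Finally, since $e_{\rm ord}f^*=f^*_\alpha/\mathcal E^*(f)$,

$$\ell(h)=(f^*,h)_N/(f,f)_{N_f}\qquad\text{for }h\in M_{k+2}(\Gamma_1(N)).\tag{10}$$

## 3. Proof of the theorem

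Put $\chi=(\varepsilon_f\varepsilon_g)^{-1}$. Let $\sigma$ and $F_\chi$ be the $\chi$-components of $\mathrm{Eis}$ and $F$ under the diamond operators. All the constructions above are equivariant for these operators, acting diagonally on $Y^2$. So we may replace $\mathrm{Eis}$ by $\sigma$ in (7), and $F$ by $F_\chi$ in (8).

Say that a section or differential $x$ on $Z$ *has roots* $(\rho_1,\rho_2)$ if

$$\psi(1-\rho_1\varphi)(1-\rho_2\varphi)x=0.$$

This is the Hecke relation $\psi x+\rho_1\rho_2\varphi x=(\rho_1+\rho_2)x$. It implies $x^{[p]}=(1-\rho_1\varphi)(1-\rho_2\varphi)x$.

For example, on differentials $h\,\omega^{k'}\xi$ with values in $\mathcal B$ and character $\varepsilon_g$, the operator $\varphi$ acts on $h$ as $p^{-j}\alpha_g\beta_gV$. Since $(1-\alpha_gV)(1-\beta_gV)g=g^{[p]}$, the form $\omega_g$ has roots $(\gamma_1,\gamma_2)$.

### Step 1. The Eisenstein extension

Since $\mathrm{Fil}^0\mathcal V=0$, the $\mathrm{Fil}^0$ part of the de Rham complex of $\mathcal V$ is a single sheaf in degree one. So, for a choice of overconvergent Frobenius lift on $Y$, the class $\sigma$ is a unique pair $(E,A)$ of global sections with

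$$E=-N^nF_\chi v_0\xi,\qquad \nabla A=(1-\varphi)E.$$

Define $\mathcal P=\mathcal V\oplus\mathcal O e$, with $e$ in filtration degree $0$, by

$$\nabla e=E,\qquad \varphi e=e-A.$$

The equation for $A$ says that $\varphi$ is horizontal. Thus $0\to\mathcal V\to\mathcal P\to\mathcal O\to0$ is an extension of filtered overconvergent $F$-isocrystals. Its syntomic connecting map sends $1$ to $d(e,0)=(E,A)=\sigma$.

On $Z$ we always use the canonical Frobenius lift. Put $\delta=p^{n+1}\chi(p)^{-1}=\alpha\beta\alpha_g\beta_g/p^{2j+1}$.

**Lemma 1.** *The section $e$ has roots $(1,\delta)$, and*

$$e^{[p]}=N^n\sum_{r=0}^n(-1)^{r+1}r!\,\big(\theta^{-r-1}F_\chi^{[p]}\big)\,v_r.$$

*Proof.* Write $(1-\varphi)e=\sum A_rv_r$ on $Z$. As $e$ is the only lift of $1$ to $\mathrm{Fil}^0\mathcal P$, this section depends only on $\sigma$, and does so linearly. The diamond operators commute with $\phi$, so the $A_r$ have character $\chi$.

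Let $y=(1-\delta\varphi)(1-\varphi)e=\sum y_rv_r$. By (3), $y_n=(1-V)A_n$, so $y_n$ has constant term zero. By (4), $\nabla y=-N^nF_\chi^{[p]}v_0\xi$. In coordinates this reads

$$\theta y_0=-N^nF_\chi^{[p]},\qquad \theta y_r=-r\,y_{r-1}\quad(1\le r\le n).$$

So $y_0,\dots,y_{n-1}$ lie in the image of $\theta$ and also have constant term zero. Since $\theta$ is injective on such series, $y_r=N^n(-1)^{r+1}r!\,\theta^{-r-1}F_\chi^{[p]}$. These series are killed by $U$. Hence $\psi y=0$, and $y=e^{[p]}$. ∎

Tensor the extension with $\mathcal B$ and push out along $\mathcal V\otimes\mathcal B\to\mathcal A$. This gives

$$0\to\mathcal A\xrightarrow{\ \iota\ }\mathcal W\to\mathcal B\to0,\tag{11}$$

together with a product $\mathcal P\otimes\mathcal B\to\mathcal W$ extending the previous one. As a filtered bundle, $\mathcal W=\mathcal A\oplus e\cdot\mathcal B$.

### Step 2. Hida's functional on cohomology

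For an $\mathcal A$-valued differential on $Z$, put $\ell(\sum h_rv_r\xi)=\ell(h_0)$. By (3), the coefficient $h_0$ of an exact differential lies in the image of $\theta$. So by (9), $\ell$ is a functional on $\mathbf H(\mathcal A)$. It satisfies $\ell\psi=\alpha\ell$, since $\varphi$ fixes $v_0\xi$.

**Lemma 2.** *(a) On $H^1(Y,\mathcal A)$ we have $\ell=\langle\eta,\cdot\rangle$.*

*(b) The functional $\ell$ vanishes on the kernel of $\iota:\mathbf H(\mathcal A)\to\mathbf H(\mathcal W)$.*

*Proof.* (a) We have $\ell\varphi=\alpha^{-1}\ell$. By duality, $\ell=\langle\eta',\cdot\rangle$ for some $\eta'\in H^1_c(Y,\mathcal S_k)$ with $\varphi\eta'=\alpha\eta'$. By (6) and (10), $\eta'-\eta$ annihilates $\mathrm{Fil}^0H^1(Y,\mathcal A)$, so it lies in $\mathrm{Fil}^1$. In a weakly admissible module, $\mathrm{Fil}^1$ contains no nonzero eigenvector of $\varphi$ with unit eigenvalue. Hence $\eta'=\eta$.

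(b) The kernel consists of the classes $E\cdot t$, where $t$ is a horizontal section of $\mathcal B$ on $Z$. A nonzero constant is not in the image of $\theta$. So solving $\nabla t=0$ in the frame $\omega^{k'-r}u^r$ shows that $t$ is a constant multiple of $u^{k'}$. This section descends from the Igusa tower to $Z$ only if $k'=0$. In that case the kernel is spanned by $E$, and $\ell(E)=0$ by (10), because Eisenstein series are orthogonal to cusp forms. ∎

So $\ell$ is defined on $\iota\mathbf H(\mathcal A)$. Let $\mathbf H'\subset\mathbf H(\mathcal W)$ consist of the classes whose image in $\mathbf H(\mathcal B)$ is killed by $Q(\psi)$. Then $Q(\psi)\mathbf H'\subset\iota\mathbf H(\mathcal A)$, and

$$\ell(x):=Q(\alpha)^{-1}\,\ell\big(Q(\psi)x\big)$$

extends $\ell$ to $\mathbf H'$, still with $\ell\psi=\alpha\ell$. The space $\mathbf H'$ contains the restriction of every class in $H^1(Y,\mathcal W)$ that lifts a class coming from $D$.

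### Step 3. The regulator is a value of $\ell$

**Lemma 3.** $R=\ell(e\cdot\omega_g)$.

*Proof.* Let $\kappa=\Delta_*(\mathrm{id}_{\mathcal B})\in H^2_{\rm syn}(Y^2,\mathcal B\boxtimes\mathcal B^*)$. Let $\partial$ be the syntomic connecting map of the exterior product of (11) with $\mathcal B^*$. By the Leibniz rule, $\partial\kappa$ is the image of $\mathrm{pr}_1^*\sigma\cup\kappa$ under the product $\mathcal V\otimes\mathcal B\to\mathcal A$. By (F4), $\mathrm{pr}_1^*\sigma\cup\kappa=\Delta_*(\sigma\otimes\mathrm{id}_{\mathcal B})$. Hence

$$\partial\kappa=\Delta_*CG(\sigma).$$

Represent $\kappa$ by a cocycle $(x,y)$. The obstruction to lifting $x$ to a closed $\tilde x\in\mathrm{Fil}^0C^2_{\rm dR}(\mathcal W\boxtimes\mathcal B^*)$ lies in $H^3(\mathrm{Fil}^0C_{\rm dR}(\mathcal A\boxtimes\mathcal B^*))$. This group vanishes by (F1), as $Y^2$ is an affine surface. Choose such an $\tilde x$ and any lift $\tilde y$ of $y$. Then

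$$d(\tilde x,\tilde y)=\big(0,\ (1-\varphi)\tilde x-d\tilde y\big).$$

Under (1), the class of $\tilde x$ is a filtered map $s:H^1_c(Y,\mathcal B)\to H^1(Y,\mathcal W)$ lifting the natural map to $H^1(Y,\mathcal B)$. The last display says that $\partial\kappa$ has a representative $w$ with

$$\iota\circ w=s-\varphi s\varphi^{-1}.$$

Evaluate this at the vector $z$ of (7) and apply $\ell$. By Lemma 2,

$$R=\ell(w(z))=\ell\big(s(z)\big)-\alpha^{-1}\ell\big(s(\varphi^{-1}z)\big)=\ell\big(s(\omega_g)\big).$$

Both $s(\omega_g)$ and the class of $e\cdot\omega_g$ lie in $\mathrm{Fil}^1H^1(Y,\mathcal W)$ and lift $\omega_g$. Since $\mathrm{Fil}^0\mathcal A=0$, the de Rham complexes of $\mathcal W$ and $\mathcal B$ have the same $\mathrm{Fil}^1$. By Hodge degeneration for $\mathcal B$, the map $\mathrm{Fil}^1H^1(Y,\mathcal W)\to H^1(Y,\mathcal B)$ is therefore injective. So the two lifts agree. ∎

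### Step 4. Rankin's identity

Define $\tau_m(\rho_1,\rho_2)$ by $\sum_m\tau_mX^m=(1-\rho_1X)^{-1}(1-\rho_2X)^{-1}$. For indeterminate roots, $\tau_m=(\rho_1^{m+1}-\rho_2^{m+1})/(\rho_1-\rho_2)$. Summing four geometric series gives Rankin's identity

$$\sum_{m\ge0}\tau_m(1,\delta)\,\tau_m(\gamma_1,\gamma_2)\,X^m=\frac{1-\delta\gamma_1\gamma_2X^2}{P(X)},\qquad P(X)=\prod_{i=1}^2(1-\gamma_iX)(1-\delta\gamma_iX).\tag{12}$$

Substituting the values of $\gamma_1,\gamma_2,\delta$ gives

$$P(\alpha^{-1})=\mathcal E(f,g,1+j),\qquad 1-\delta\gamma_1\gamma_2\alpha^{-2}=\mathcal E(f).$$

**Lemma 4.** $\mathcal E(f,g,1+j)\,\ell(e\cdot\omega_g)=\mathcal E(f)\,\ell\big(e^{[p]}\cdot\omega_g^{[p]}\big)$.

*Proof.* If $x$ has roots $(\rho_1,\rho_2)$, then $(\psi-\rho_1)(\psi-\rho_2)x=0$. Also $(\psi x)^{[p]}=(\rho_1+\rho_2)x^{[p]}$, because $(\varphi x)^{[p]}=0$. By induction,

$$(\psi^mx)^{[p]}=\tau_m(\rho_1,\rho_2)\,x^{[p]}.\tag{13}$$

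Let $T$ be the tensor product of the span of $e,\psi e$ with the span of $\omega_g,\psi\omega_g$. Put $\Psi=\psi\otimes\psi$ and $t_0=e\otimes\omega_g$. Define functionals on $T$ by

$$B(x\otimes y)=\ell(x\cdot y),\qquad C(x\otimes y)=\ell\big(x^{[p]}\cdot y^{[p]}\big).$$

These make sense because $x$ maps to a constant in $\mathcal P/\mathcal V$ and $Q(\psi)y=0$. Indeed, $x\cdot y$ then defines a class in $\mathbf H'$, and $x^{[p]}$ is a section of $\mathcal V$.

Write $x=x^{[p]}+\varphi\psi x$, and likewise for $y$. By (2),

$$\psi(x\cdot y)=\psi x\cdot\psi y+\psi\big(x^{[p]}\cdot y^{[p]}\big).$$

Applying $\alpha^{-1}\ell$ gives $B\circ(1-\alpha^{-1}\Psi)=C$.

By Cayley–Hamilton, $\prod_i(\Psi-\gamma_i)(\Psi-\delta\gamma_i)=0$ on $T$. Therefore $t(X)=P(X)\sum_{m\ge0}X^m\Psi^mt_0$ is a polynomial with coefficients in $T$. It satisfies

$$(1-X\Psi)\,t(X)=P(X)\,t_0,\qquad C(t(X))=(1-\delta\gamma_1\gamma_2X^2)\,C(t_0),$$

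the second equality by (12) and (13). Setting $X=\alpha^{-1}$, we obtain

$$P(\alpha^{-1})B(t_0)=C\big(t(\alpha^{-1})\big)=\mathcal E(f)\,C(t_0).\qquad∎$$

### Conclusion

It remains to read off the $v_0$-coefficient of $e^{[p]}\cdot\omega_g^{[p]}$. In (5) take $x=b+Xa$, so that $x^{[n]}=\sum X^rv_r$. Taking the $v_0$-coefficient kills multiples of $a$ in the first tensor factor. Contracting with $\omega^{k'}$ kills multiples of $b$ in the second. Modulo these terms, the right side of (5) is

$$\frac{X^{k'-j}\;b^k\otimes a^{k'}}{j!\,(k-j)!\,(k'-j)!}=X^{k'-j}\binom kj\frac{k'!}{(k'-j)!}\;b^{[k]}\otimes a^{[k']}.$$

Since $a^{[k']}$ pairs with $\omega^{k'}$ to give $1$, the $v_0$-coefficient of $v_r\cdot\omega^{k'}$ is $\binom kj\,k'!/(k'-j)!$ for $r=k'-j$, and zero otherwise. Lemma 1 and (8) now give

$$\begin{aligned}\ell\big(e^{[p]}\cdot\omega_g^{[p]}\big)&=(-1)^{k'-j+1}k'!\binom kj\,N^n\,\ell\big(g^{[p]}\,\theta^{j-k'-1}F_\chi^{[p]}\big)\\&=(-1)^{k'-j+1}k'!\binom kj\,\mathcal E^*(f)\,L_p(f,g,1+j).\end{aligned}$$

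By Lemmas 3 and 4, $\mathcal E(f,g,1+j)R$ is $\mathcal E(f)$ times this number. This proves the theorem. ∎
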